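\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\title[A Short Proof of Log-Concavity in Powers of Series]
{A Short Proof of Log-Concavity in Powers of Series Close to $(1-z)^{-1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f(z)$ be a power series whose coefficients are at least $1$ and bounded on average. Shengtong Zhang proved that, for large $k$, the coefficients of $f^k(z)$ are log-concave up to index $A^{k^{1/3}}$, for some $A>1$. We give a short, self-contained proof by dominated convergence, which reaches index $A^k$. Changing its last estimate also gives Zhang's second theorem, which previously needed a separate argument, and shows that for large $k$ the Hong--Zhang conjecture holds with every base less than $2$.
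\end{abstract}

\maketitle

\section{Introduction}

For a power series $f(z)=\sum_{n\ge0}a_nz^n$ with non-negative coefficients, write $f^k(z)=\sum_{n\ge0}a_{n,k}z^n$. We call $f^k$ \textbf{log-concave at} the index $n\ge1$ if
\begin{equation}\label{eq:lc}
a_{n,k}^2\ge a_{n-1,k}\,a_{n+1,k}.
\end{equation}
Odlyzko and Richmond \cite{OR} proved that if $f$ is a polynomial whose first two and last two coefficients are positive, then all high powers of $f$ are log-concave at every index. De Angelis \cite{DA} later generalized their results.

The corresponding question for infinite series arose from the Nekrasov--Okounkov polynomials $Q_n(z)$ of \cite{NO}, which have generating function $\sum_n Q_n(z)y^n=\prod_{m\ge1}(1-y^m)^{-z-1}$. Heim and Neuhauser \cite{HN} conjectured that they are unimodal. Hong and Zhang \cite[Theorem~1.3]{HZ} derived this, for all large $n$, from the next statement.

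\begin{conjecture}[Hong--Zhang]\label{conj}
Let $F(z)=\sum_{n\ge1}\sigma_{-1}(n)z^n$, where $\sigma_{-1}(n)=\sum_{d\mid n}1/d$. For some $\eta>1$, the series $F^k$ is log-concave at $n$ whenever $k\ge2$ and $n\le\eta^k$.
\end{conjecture}

Zhang \cite{Z} settled the conjecture through two theorems on \textbf{$1$-lower bounded} series, meaning those with every $a_n\ge1$. The main one \cite[Theorem~1.2]{Z} assumes $f^{(i)}(r)\asymp(1-r)^{-i-1}$ for $0<r<1$ and $0\le i\le3$, and gives \eqref{eq:lc} for $n\le A^{k^{1/3}}$, with some $A>1$. Our purpose is to give a simpler proof. It uses fewer hypotheses and covers a longer range.

\begin{theorem}\label{thm:main}
Let $C>1$, and let $f$ be a $1$-lower bounded series with
\[
f(r)\le\frac{C}{1-r}\qquad(0<r<1).
\]
Then \eqref{eq:lc} holds for all $k\ge k_0(C)$ and $1\le n\le A^k$, where $A=\bigl(\frac{C}{C-1}\bigr)^{1/3}$.
\end{theorem}

The proof in \cite{Z} also takes $k$ large, and this is unavoidable: for $f=(1-z)^{-1}+bz^2$, inequality \eqref{eq:lc} fails at $n=1$ whenever $k\le2b$. As in \cite{Z}, we do not compute $k_0$.

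\begin{corollary}\label{cor:sums}
The conclusion of Theorem~\ref{thm:main} holds for every $1$-lower bounded series such that $a_0+\dots+a_n\le C(n+1)$ for all $n$.
\end{corollary}

A bound on the individual coefficients improves the base.

\begin{theorem}\label{thm:second}
In Theorem~\ref{thm:main}, suppose also that $a_n\le D(n+1)^\alpha$ for all $n$, where $0\le\alpha<1$. Then, for $k\ge k_0(C,D,\alpha)$, one may take $A=\bigl(\frac{C}{C-1}\bigr)^{1/(2+\alpha)}$.
\end{theorem}

Zhang's second theorem \cite[Theorem~1.4]{Z} gives the range $n\le A^k/k^2$, with this same $A$, when $R_n=C(n+1)-(a_0+\dots+a_n)$ satisfies $0\le R_n\le O((n+1)^\alpha)$. That condition implies our hypotheses, by the proof of Corollary~\ref{cor:sums} and the identity $a_n=C-R_n+R_{n-1}$.

For the series $F$ and large $k$, Zhang obtained every base $\eta<\pi/\sqrt{\pi^2-6}=1.59\ldots$, while computations in \cite{HZ} suggest the base $2$.

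\begin{corollary}\label{cor:divisor}
Fix $1<\eta<2$. For all large $k$, the series $F^k$ is log-concave at every $n\le\eta^k$. In particular, Conjecture~\ref{conj} holds.
\end{corollary}

Two ideas are taken from the earlier proofs. As in \cite{OR,Z}, we pass to the saddle-point radius $r$ and show that $a_{m,k}r^m$ is concave at $m=n$. As in \cite{Z}, we bound $|f|$ by splitting off $(1-z)^{-1}$; this resembles McDonald's extraction of a Bernoulli part \cite{McD}.

The simplification lies in the treatment of the resulting integral. Zhang proves it positive by controlling the argument of the integrand on an arc. This takes a zero-free region, a third derivative of $\log f$ and a lower bound for the integral over the arc, and it leaves the range $n\le k^{1/4}$ to the proof in \cite{OR}. We instead find the limit of the integral along a sequence of supposed counterexamples, which needs only a pointwise limit and a bound on the modulus. All of those steps then disappear, the only small $n$ to be treated are constant ones, and the exponent $1/3$, which came from the length of the arc, disappears too. Parseval's identity replaces the separate combinatorial argument of \cite[Section~3]{Z}.

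This way of passing to the limit is modelled on the classical proof of the local limit theorem \cite[Section~XV.5]{Fel}. Starr \cite{St} has also used dominated convergence at the saddle point, for the particular series $F$, to study the asymptotics of the coefficients of $F^k$ and their log-concavity in the other variable $k$.

\section{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:sums}}

In this section the positive constants $c,c'$, and those implied by $O$, $\ll$ and $\asymp$, depend only on $C$. Put $q=1-1/C$. For $0<r<1$, let $x=r/(1-r)$ and let $X$ be a random variable with
\[
\PP(X=j)=\frac{a_jr^j}{f(r)}\qquad(j\ge0).
\]
The hypotheses on $f$ let us compare $X$ with a geometric variable of mean $x$.

\begin{lemma}\label{lem}
We have $\E X\asymp x$, $\Var X\asymp x(1+x)$ and $\E X^3\ll x(1+x)^2$. For real $\theta$,
\[
|\E e^{i\theta X}|\le q+(1-q)g(\theta),\qquad\text{where}\quad
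g(\theta)=\frac{1-r}{|1-re^{i\theta}|}=\Bigl(1+4x(1+x)\sin^2\frac\theta2\Bigr)^{-1/2}.
\]
\end{lemma}

\begin{proof}
Since $\PP(X=j)\ge(1-q)(1-r)r^j$, the law of $X$ is a mixture in which the geometric law $(1-r)r^j$ has weight $1-q$. That law has mean $x$, variance $x(1+x)$, and a characteristic function of modulus $g$. This gives both lower bounds and the last assertion.

For the upper bounds, $f(r)\ge1/(1-r)$ yields
\[
\E\Bigl(1+\frac1{2x}\Bigr)^X=\frac{f((1+r)/2)}{f(r)}\le2C,
\]
so $\E\binom Xm\le2C(2x)^m$ by the binomial theorem. Now use $X^2=X+2\binom X2$ and $X^3=X+6\binom X2+6\binom X3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If the theorem fails for some $C$, there is a sequence of triples $(f,k,n)$ violating \eqref{eq:lc} in which each $f$ satisfies the hypotheses, $k\to\infty$, and $n^3q^k\le1$. All limits are taken along this sequence. Passing to a subsequence, we may assume that $n$ is constant or $n\to\infty$.

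\medskip\noindent\emph{Case 1: $n$ is constant.}
We have $1\le a_j\le2^jf(1/2)\le2^{j+1}C$. Hence for each fixed $m$ the last term dominates in the expansion
\[
\frac{a_{m,k}}{a_0^k}=\sum_{j=0}^m\binom kj\,[z^m]\Bigl(\frac{f(z)}{a_0}-1\Bigr)^j\sim\frac{(ka_1/a_0)^m}{m!}.
\]
Thus $a_{n,k}^2/(a_{n-1,k}a_{n+1,k})\to(n+1)/n>1$, a contradiction.

\medskip\noindent\emph{Case 2: $n\to\infty$.}
As $\E X$ is continuous in $r$ and $\E X\asymp x$, we can choose $r$ with $\E X=n/k$. Put
\[
Y=X-n/k,\qquad s=(k\Var X)^{1/2},\qquad \eps=(1/n+1/k)^{1/2}\to0.
\]
By Lemma~\ref{lem} and the inequality $\E|Y|^3\le2\E X^3$,
\begin{equation}\label{eq:sizes}
kx\asymp n,\qquad 1+x\asymp n\eps^2,\qquad s\asymp n\eps\to\infty,\qquad k\,\E|Y|^3\ll n^3\eps^4\ll\eps s^3.
\end{equation}

Let $\phi(t)=\E e^{itY/s}$ and $p_m=a_{m,k}r^m/f(r)^k$, so that $\phi(t)^k=\sum_mp_me^{it(m-n)/s}$. Fourier inversion gives
\begin{equation}\label{eq:inv}
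2\pi s^3(2p_n-p_{n-1}-p_{n+1})=\int_{-\pi s}^{\pi s}w(t)\phi(t)^k\,dt,
\qquad w(t)=4s^2\sin^2\frac t{2s}.
\end{equation}
We claim that this integral tends to $\int_{\mathbb R}t^2e^{-t^2/2}\,dt>0$. Granting the claim, we eventually have $p_n>\frac12(p_{n-1}+p_{n+1})\ge\sqrt{p_{n-1}p_{n+1}}$. Squaring and cancelling the powers of $r$ and $f(r)$ gives \eqref{eq:lc}, a contradiction.

To prove the claim, first fix $t$. Then $w(t)\to t^2$, and Taylor's formula with \eqref{eq:sizes} gives
\[
\phi(t)^k=\Bigl(1-\frac{t^2}{2k}+O\Bigl(\frac{\eps|t|^3}k\Bigr)\Bigr)^k\longrightarrow e^{-t^2/2}.
\]
Next, we have $s^2\asymp kx(1+x)$, and $|\sin(\theta/2)|\ge|\theta|/\pi$ for $|\theta|\le\pi$. So Lemma~\ref{lem} gives
\begin{equation}\label{eq:mod}
|\phi(t)|\le q+(1-q)g(t/s),\qquad g(t/s)\le(1+ct^2/k)^{-1/2}\qquad(|t|\le\pi s).
\end{equation}
As $(1+u)^{-1/2}\le1-\frac14\min(u,1)$ for $u\ge0$, it follows that for $|t|\le\min(k^2,\pi s)$,
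\[
w(t)|\phi(t)|^k\le t^2e^{-c'\min(t^2,\,k)}\le t^2e^{-c'\min(t^2,\,|t|^{1/2})}.
\]
The right side is a fixed integrable function. By dominated convergence, this range of $t$ contributes $\int_{\mathbb R}t^2e^{-t^2/2}\,dt+o(1)$ to \eqref{eq:inv}.

What remains is the tail $T=\{t:k^2<|t|\le\pi s\}$. Let $M=\sup_T|\phi|$, with $M=0$ if $T$ is empty. By \eqref{eq:mod} we have $M\le q+O(k^{-3/2})$, and therefore
\begin{equation}\label{eq:tail}
\int_Tw(t)|\phi(t)|^k\,dt\le8\pi s^3M^k\ll\eps^3n^3q^k\le\eps^3\to0.
\end{equation}
This proves the claim and the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sums}]
We have $f(r)=(1-r)\sum_n(a_0+\dots+a_n)r^n\le C/(1-r)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:second} and Corollary~\ref{cor:divisor}}

The upper bound on $n$ was used only in \eqref{eq:tail}. To treat a longer range, we take a sequence of counterexamples in that range with $k\to\infty$, keep the notation above, and need only show that the integral over $T$ still tends to $0$ in Case~2. Implied constants may now depend on $D$ and $\alpha$.

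\begin{proof}[Proof of Theorem~\ref{thm:second}]
Since $(j+1)r^j\le1+r+\dots+r^j\le1+x\le f(r)$, we have
\[
\PP(X=j)\le\frac{D\bigl((j+1)r^j\bigr)^\alpha}{f(r)}\le D(1+x)^{\alpha-1}.
\]
By Parseval's identity, $\int_{-\pi s}^{\pi s}|\phi|^2=2\pi s\sum_j\PP(X=j)^2\le2\pi sD(1+x)^{\alpha-1}$. Together with $w\le4s^2$ and \eqref{eq:sizes}, this gives
\begin{equation}\label{eq:tail2}
\int_Tw(t)|\phi(t)|^k\,dt\ll s^3(1+x)^{\alpha-1}M^{k-2}\ll\eps^{1+2\alpha}n^{2+\alpha}M^{k-2}.
\end{equation}
The last expression tends to $0$, because $M^{k-2}\ll q^k$ and $n^{2+\alpha}q^k\le1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:divisor}]
Since $z^k$ divides $F^k$, log-concavity is trivial at $n\le k$, and it suffices to prove the first assertion for
\[
f(z)=\frac{F(z)}z=\sum_{d\ge1}\frac{z^{d-1}}{d(1-z^d)}.
\]
Here $1\le a_n\le1+\log(n+1)$ and $a_0+\dots+a_n=\sum_d\frac1d\lfloor\frac{n+1}d\rfloor\le\zeta(2)(n+1)$. So \eqref{eq:tail2} applies with $C=\zeta(2)$ and any $\alpha\in(0,1)$. Choose $\alpha$ with $\eta^{2+\alpha}<4$. As $n\le\eta^k$, it is now enough to show that $\limsup M\le1/4$.

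Suppose not. Along a subsequence, choose $t\in T$ such that $|\phi(t)|$ has a limit greater than $1/4$ and $z=re^{it/s}$ has a limit $\omega$. By \eqref{eq:mod} we have $(1-r)/|1-z|=g(t/s)\to0$, and in particular $r\to1$. Write
\[
(1-r)f(z)=\sum_{d\ge1}u_d(z),\qquad
u_d(z)=\frac{1-r}{1-z}\cdot\frac{z^{d-1}}{d(1+z+\dots+z^{d-1})}.
\]
Then $|u_d(z)|\le u_d(r)\le d^{-2}$ and $u_d(r)\to d^{-2}$. Moreover $u_d(z)\to0$ unless $1+\omega+\dots+\omega^{d-1}=0$, that is, unless $\omega$ is a root of unity whose order is at least $2$ and divides $d$. Dominated convergence for series gives
\[
\lim|\phi(t)|=\lim\frac{|f(z)|}{f(r)}\le\frac1{\zeta(2)}\sum_{j\ge1}\frac1{(2j)^2}=\frac14,
\]
a contradiction.

Finally, suppose the first assertion holds for $k\ge k_0$, and decrease $\eta>1$ until $\eta^{k_0}\le2$. For $2\le k<k_0$, the condition $n\le\eta^k$ then forces $n\le k$, which is the trivial range. This gives Conjecture~\ref{conj}.
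\end{proof}

\begin{thebibliography}{9}

\bibitem{DA}
V.~De Angelis, \emph{Asymptotic expansions and positivity of coefficients for large powers of analytic functions}, Int. J. Math. Math. Sci. (2003), no.~16, 1003--1025.

\bibitem{Fel}
W.~Feller, \emph{An Introduction to Probability Theory and Its Applications, Vol.~II}, 2nd ed., Wiley, 1971.

\bibitem{HN}
B.~Heim and M.~Neuhauser, \emph{On conjectures regarding the Nekrasov--Okounkov hook length formula}, Arch. Math. \textbf{113} (2019), 355--366.

\bibitem{HZ}
L.~Hong and S.~Zhang, \emph{Towards Heim and Neuhauser's unimodality conjecture on the Nekrasov--Okounkov polynomials}, arXiv:2008.10069 (2020).

\bibitem{McD}
D.~R. McDonald, \emph{On local limit theorem for integer valued random variables}, Theory Probab. Appl. \textbf{24} (1980), 613--619.

\bibitem{NO}
N.~Nekrasov and A.~Okounkov, \emph{Seiberg--Witten theory and random partitions}, in The Unity of Mathematics, Progr. Math. \textbf{244}, Birkh\"auser, 2006, 525--596.

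\bibitem{OR}
A.~M. Odlyzko and L.~B. Richmond, \emph{On the unimodality of high convolutions of discrete distributions}, Ann. Probab. \textbf{13} (1985), 299--306.

\bibitem{St}
S.~Starr, \emph{Large deviations for the d'Arcais numbers}, arXiv:2601.07103 (2026).

\bibitem{Z}
S.~Zhang, \emph{Log-concavity in powers of infinite series close to $(1-z)^{-1}$}, arXiv:2203.12008 (2022).

\end{thebibliography}

\end{document}
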